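\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}

\begin{document}
\title{\textbf{The maximal number of components of the locus of star points on a singular hypersurface}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle {\footnotesize \emph{\textbf{Abstract.---} Let $X\subset\PP^N$ be an irreducible complex hypersurface of degree $d\geq 3$ with arbitrary singularities. For all $N$, $d$ and $\lambda$, we determine the largest possible number of components of the locus of star points of $X$ when this locus has dimension $\lambda$, both with and without the assumption that $X$ is not a cone. We then study the hypersurfaces attaining the maximum.\\ \\
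\indent \textbf{MSC.---} 14J70, 14N15, 14N20, 14C17}}

\section{Introduction}

Let $X\subset\PP^N$ be an irreducible complex hypersurface of degree $d\geq 3$. A star point of $X$ is a smooth point at which the tangent hyperplane section has multiplicity $d$. Total inflection points of plane curves and Eckardt points of cubic surfaces \cite{Eck} are the classical instances. A smooth cubic threefold has at most $30$ star points \cite{CG}, and Canonero, Catalisano and Serpico \cite{CCS} found the maximum for smooth cubics of every dimension. In arbitrary degree, Cools and Coppens \cite{CC1} showed that the number of star points is finite if $X$ is smooth, and that it equals $d\binom{N+1}{2}$ for the Fermat hypersurface. In \cite{CC2} they turned to singular hypersurfaces. Their main theorem says that every component of the closure of the set of star points is a linear space, which is the vertex of a hyperplane section of $X$. They bounded the number of components only in the largest possible dimension $N-2$, where the bound is $3d$.

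We make their theorem quantitative, with optimal bounds in every dimension and with no hypothesis on the singularities. The result is stated in Section \ref{sec main}. If one component has codimension $c$ in $\PP^N$, then the total number of components, of all dimensions, is at most $d\binom{c+1}{2}$. If $X$ is not a cone and one component has dimension $\lambda\geq1$, the exact maximum drops to $d\binom{N-1-\lambda}{2}+d$ for $\lambda\leq d-2$, and to $d\binom{N-1-\lambda}{2}+d-2$ for $\lambda\geq d-1$. In Section \ref{sec flat}, we prove an inequality for all points at which the second fundamental form vanishes. It comes from an intersection on $X\times\PP^2$ which can have excess components when $X$ is singular. The main point is that no such component joins two of our points with different tangent hyperplanes. Section \ref{sec positive} treats components of positive dimension, and Section \ref{sec extremal} treats the case of equality. In particular, for $c\geq 3$ only the Fermat hypersurface in $\PP^c$ and the cones over it attain the bound $d\binom{c+1}{2}$.

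The proofs do not use the main theorem of \cite{CC2}, but several ingredients come from earlier work. Star points are detected by polar hypersurfaces in \cite{CCS,CC1}. Lemma \ref{lem block} extends the dichotomy of \cite[Section 3]{CC2}. The induction in Lemma \ref{lem delta} is a form of the intersection algorithm of St\"uckrad and Vogel (see \cite{FOV}), and Section \ref{sec extremal} uses an identity of Gordan and Noether \cite{GN}.

\section{Main theorem} \label{sec main}

The ground field is $\CC$. Let $V=\CC^{N+1}$ with $N\geq2$, and let $X\subset\PP^N$ be defined by an irreducible form $f$ of degree $d\geq3$. We use the same letter for a point and a vector representing it, and likewise for a linear subspace $M\subset\PP^N$ and the corresponding subspace of $V$. The dimension of the latter is $\rk M=\dim M+1$.

The \emph{vertex} of a form $F$ is the space of all $v$ with $\partial_vF=0$, so $X$ is a cone exactly when the vertex of $f$ is nonzero. We write $\nabla f(x)\in V^*$ for the differential. The Hessian $H(x)$ is viewed both as the bilinear form $H(x)(v,w)=\partial_v\partial_wf(x)$ and as a map $V\to V^*$. Thus
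$$H(x)v=\nabla(\partial_vf)(x),\qquad H(x)x=(d-1)\nabla f(x).$$
The Hessian of another form $g$ is denoted by $H_g$.

\begin{definition}
Let $P$ be a smooth point of $X$ with tangent hyperplane $\Pi$, and let $\Lambda\subset\Pi$ be the vertex of $f|_\Pi$. If $P\in\Lambda$, we call $P$ a \emph{star point}, $\Pi$ a \emph{star hyperplane} and $\Lambda$ a \emph{star space}. The number of star hyperplanes is denoted by $s(X)$.
\end{definition}

A star space $\Lambda$ lies on $X$, so $\dim\Lambda\leq N-2$. Every smooth point of $X$ on $\Lambda$ is singular on $X\cap\Pi$, hence has tangent hyperplane $\Pi$ and is a star point. So star spaces and star hyperplanes correspond bijectively, and no star space contains another one. Once $s(X)$ is known to be finite, the star spaces are therefore exactly the components of the closure of the set of star points.

\begin{example} \label{ex fermat}
The Fermat hypersurface $x_0^d+\dots+x_N^d=0$ has the $d\binom{N+1}{2}$ star hyperplanes $x_i=\zeta x_j$, where $i<j$ and $\zeta^d=-1$ (see \cite{CC1}). Their star spaces are points.
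\end{example}

For $\lambda\geq1$ we put
$$\varepsilon=\varepsilon(d,\lambda)=\begin{cases} d&\text{if }\lambda\leq d-2,\\ d-2&\text{if }\lambda\geq d-1.\end{cases}$$

\begin{example} \label{ex sum}
Let $1\leq\lambda\leq N-2$ and $m=N-1-\lambda$. Take general linear forms $l_1,\dots,l_\varepsilon$ and a general form $q$ of degree $d-\varepsilon\in\{0,2\}$ in the variables $x_0,\dots,x_{\lambda+1}$, and put
$$f=l_1\cdots l_\varepsilon\,q+y_1^d+\dots+y_m^d.$$
Since $f-y_1^d$ has a simple factor, $f$ is irreducible by Eisenstein's criterion. A vector in the vertex of $f$ has $y=0$ and lies in the vertex of $q$ and of each $l_i$. Either there are at least $\lambda+2$ forms $l_i$, or $q$ is a nondegenerate quadric, so $X$ is not a cone. Each hyperplane $l_i=0$ is a star hyperplane, and its star space $\{l_i=y_1=\dots=y_m=0\}$ has dimension $\lambda$. The hyperplanes $y_i=\zeta y_j$ give $d\binom m2$ further star spaces, which are points.
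\end{example}

These examples have as many star spaces as possible.

\begin{theorem} \label{thm main}
Let $X\subset\PP^N$ be an irreducible reduced hypersurface of degree $d\geq3$.
\begin{enumerate}
\item[(a)] One has $s(X)\leq d\binom{N+1}{2}$.
\item[(b)] If $X$ is not a cone and has a star space of dimension $\lambda\geq1$, then
$$s(X)\leq d\binom{N-1-\lambda}{2}+\varepsilon(d,\lambda).$$
\item[(c)] If $N\geq3$ and equality holds in (a), then $X$ is projectively equivalent to the Fermat hypersurface.
\end{enumerate}
The bound (a) is attained for all $N\geq2$ and $d\geq3$, and the bound (b) is attained for all $d\geq 3$ and $1\leq\lambda\leq N-2$.
\end{theorem}

Sharpness follows from the two examples. Parts (a), (b) and (c) are proved in Sections \ref{sec flat}, \ref{sec positive} and \ref{sec extremal} respectively.

\begin{corollary}
If $X$ has a star space of codimension $c$ in $\PP^N$, then $s(X)\leq d\binom{c+1}{2}$. Equality holds if and only if $X$ is a cone, with possibly empty vertex, over the Fermat hypersurface in $\PP^c$ (if $c\geq 3$) or over a plane curve with $3d$ total inflection points (if $c=2$).
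\end{corollary}

\begin{proof}
Dividing $V$ by the vertex of $f$ preserves the number of star spaces and their codimensions, so we may assume that $X$ is not a cone. If $c=N$, apply (a) and (c). If $c<N$, then (b) gives $s(X)\leq d\binom{c-1}{2}+d<d\binom{c+1}{2}$.
\end{proof}

\section{Flat points} \label{sec flat}

Put $a=d-2$. A smooth point $P$ of $X$ is \emph{flat of order $b$} if $X\cap T_P(X)$ has multiplicity $b+2\geq3$ at $P$. Thus $1\leq b\leq a$, and the star points are the flat points of order $a$.

\begin{theorem} \label{thm flat}
Let $P_1,\dots,P_s$ be flat points of $X$, of orders $b_1,\dots,b_s$, with pairwise distinct tangent hyperplanes. Then every irreducible closed subvariety $Y\subset X$ of dimension $j$ satisfies
$$\sum_{i=1}^s b_i^{\,j}\,\mult_{P_i}Y\leq\binom{j+2}{2}(d-2)^j\deg Y.$$
\end{theorem}

Taking $Y=X$ and $b_i=d-2$ gives Theorem \ref{thm main}(a).

We use the following property of Samuel multiplicities, which we extend linearly to cycles \cite[Theorems 14.7 and 14.9]{Mat}. Let $z$ be a point of an irreducible variety $R$ of positive dimension, let $\qq\subset\mathcal O_{R,z}$ be primary to the maximal ideal, and let $0\neq\theta\in\qq^r$ with $r\geq1$. Then
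\begin{equation} \label{eq samuel}
e(\qq,\dv\theta)\geq r\,e(\qq,R).
\end{equation}

Let $P$ be flat of order $b$ with tangent hyperplane $\Pi$, and let $\mm=\mm_P$ be the maximal ideal of $\mathcal O_{X,P}$. Choose a basis $E_0,\dots,E_N$ of $V$ with $P=E_0$ and $\Pi=\{x_N=0\}$, and work in the chart $x_0=1$. Then
\begin{equation} \label{eq normal}
f=x_Nh+g(x_0,\dots,x_{N-1}),\qquad h(P)\neq0,\qquad g\in(x_1,\dots,x_{N-1})^{b+2}.
\end{equation}
Hence $x_N\in\mm^{b+2}$, and
\begin{equation} \label{eq order}
H(x)(u,w)=x_N\partial_u\partial_wh+\partial_u\partial_wg\in\mm^b\qquad\text{for all }u,w\in\Pi.
\end{equation}
So $H(P)$ maps $\Pi$ to $\CC x_N$, and $H(P)P$ is a nonzero multiple of $x_N$. It follows that $K_P=\ker H(P)$ is a hyperplane of $\Pi$ not containing $P$. We may take $K_P=\langle E_1,\dots,E_{N-1}\rangle$.

Let $U\subset\PP^N$ be a general plane. It meets $K_P$ in a single point $v_P$, which is a general point of $K_P$. Put
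$$\mathcal Z=\{(x,v)\in X\times\PP^N\mid H(x)v=0\},\qquad Z=\mathcal Z\cap(X\times U).$$
The set $Z$ is the common zero locus of the sections $\theta_w=H(x)(v,w)$, $w\in V$, of the very ample line bundle $\mathcal L=\mathcal O(a,1)$ on $X\times U$. Its only point over $P$ is $z_P=(P,v_P)$. Let $\qq_P$ be the ideal of $\mathcal O_{X\times U,z_P}$ generated by $\mm^b$ and all $\theta_w$.

\begin{lemma} \label{lem local}
If $Y\subset X$ is irreducible of dimension $j$ and contains $P$, then $e(\qq_P,Y\times U)=b^j\mult_PY$.
\end{lemma}

\begin{proof}
Choose a basis $v_P,u_1,u_2$ of $U$ with $u_1\in\Pi$. Then $u_1\notin K_P$ and $u_2\notin\Pi$, so $H(P)(u_1,u_2)$ and $H(P)(P,u_2)$ are nonzero. Write $v=v_P+\rho u_1+tu_2$ and put $\sigma=\theta_{u_2}$. Since $\partial\sigma/\partial\rho\neq0$ at $z_P$, the functions $x_1,\dots,x_{N-1},\sigma,t$ are local coordinates on $X\times U$.

For $w\in\Pi$, (\ref{eq order}) gives $\theta_w\equiv t\,H(x)(u_2,w)$ modulo $\mm^b$, and for $w=P$ the coefficient of $t$ is a unit. Hence $\qq_P=(\mm^b,\sigma,t)$. The completed local ring of $Y\times U$ is $\widehat{\mathcal O}_{Y,P}[[\sigma,t]]$, so the multiplicity equals $e(\mm^b,Y)=b^j\mult_PY$.
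\end{proof}

If $X$ is singular, $z_P$ need not be isolated in $Z$, even when $P$ is an isolated star point. The next lemma controls the components through it.

\begin{lemma} \label{lem private}
Let $R\subset Z$ be an irreducible closed subset containing $z_P$. If $(x,v)\in R$ and $x$ is a smooth point of $X$, then $T_x(X)=\Pi$.
\end{lemma}

\begin{proof}
Let $\mathcal Z'$ be an irreducible component of $\mathcal Z$ containing $R$. The finitely many components of $\mathcal Z$ do not depend on $U$, and $v_P$ is general in $K_P$. Therefore $\mathcal Z'$ contains all of $\{P\}\times K_P$.

Consider the triples $(x,v,\alpha)\in V\times V\times\CC$ such that $(x,v)$ represents a point of $\mathcal Z'$ and $\nabla f(x)\neq0$. They form an irreducible variety. Let $\mathcal C\subset V^*\times V$ be the closure of its image under
$$(x,v,\alpha)\mapsto(\xi,w)=(\nabla f(x),\,v+\alpha x).$$
A tangent vector to the variety of triples satisfies $\nabla f(x)\,\dot x=0$, so
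$$\dot\xi(w)=H(x)(v+\alpha x,\dot x)=\alpha(d-1)\nabla f(x)\,\dot x=0.$$
By generic smoothness, at a general point $(\xi,w)$ of $\mathcal C$ the vector $w$ annihilates the tangent space at $\xi$ to the image of $\mathcal C$ in $V^*$. Hence $\dim\mathcal C\leq N+1$.

On the other hand, $\Pi=K_P+\CC P$, so $\mathcal C$ contains the vector space $\CC\nabla f(P)\times\Pi$ of dimension $N+1$. Since $\mathcal C$ is irreducible, it equals this space. So $\nabla f(x)$ is proportional to $\nabla f(P)$ for every triple.
\end{proof}

Now choose $U$ general with respect to $P_1,\dots,P_s$, and write $z_i=(P_i,v_i)$ and $\qq_i$ for the associated points and ideals. For an irreducible closed subvariety $R\subset X\times U$ of dimension $k$, put
$$\delta(R)=(\mathcal L^k\cdot R)-\sum_{z_i\in R}e(\qq_i,R),$$
and extend $\delta$ linearly to cycles. Call a section $\theta$ of $\mathcal L$ \emph{admissible} for $R$ if $\theta|_R\neq0$ and $\theta\in\qq_i$ whenever $z_i\in R$. Every $\theta_w$ that does not vanish on $R$ is admissible. For $k\geq1$ and $\theta$ admissible, (\ref{eq samuel}) gives
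\begin{equation} \label{eq cut}
\delta(R)\geq\delta(\dv\theta|_R).
\end{equation}

\begin{lemma} \label{lem delta}
Let $R\subset X\times U$ be an irreducible closed subvariety.
\begin{enumerate}
\item[(i)] One has $\delta(R)\geq0$.
\item[(ii)] If $\delta(R)=0$ and $\theta$ is admissible for $R$, then $\delta$ vanishes on every component of $\dv\theta|_R$.
\item[(iii)] If $\delta(R)=0$ and $R\subset Z$, then $z_i\in R\subset X\times\{v_i\}$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a point, $\delta$ is $0$ or $1$. By (\ref{eq cut}) and induction, (i) follows if every $R$ of positive dimension has an admissible section. If $R\not\subset Z$, some $\theta_w$ is admissible. If $R$ contains no $z_i$, any section not vanishing on $R$ is admissible. In the remaining case $R\subset Z$ contains exactly one $z_i$, by Lemma \ref{lem private}. Since $z_i$ is the only point of $Z$ over $P_i$, there is a linear form $F(x)$ that vanishes at $P_i$ but not on $R$. Let $\ell(v)$ be any linear form not vanishing on $R$. Then $F^a\ell$ is admissible, because $b_i\leq a$. This proves (i), and (ii) follows from (i) and (\ref{eq cut}).

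In (iii), $R$ contains some $z_i$ because $\mathcal L$ is ample. If $v$ is not constant on $R$, we can choose $\ell$ above with $\ell(v_i)=0$. On $R$ we then have
$$e(\qq_i,\dv(F^a\ell))=e(\qq_i,\dv F^a)+e(\qq_i,\dv\ell)\geq e(\qq_i,R)+1.$$
So (\ref{eq cut}) is strict and $\delta(R)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm flat}]
By Lemma \ref{lem local},
\begin{equation} \label{eq product}
\delta(Y\times U)=\binom{j+2}{2}a^j\deg Y-\sum_ib_i^{\,j}\mult_{P_i}Y,
\end{equation}
and this is nonnegative by Lemma \ref{lem delta}(i).
\end{proof}

\section{Star spaces of positive dimension} \label{sec positive}

We prove Theorem \ref{thm main}(b) by passing to the base of the cone $X\cap\Pi$. This base can be reducible or nonreduced, so in this section $f$ is an arbitrary nonzero form of degree $d\geq 3$ unless stated otherwise. Let $P$ be a zero of $f$ with $l_P=\nabla f(P)\neq0$. Put $\Pi_P=\ker l_P$ and let $\Lambda_P$ be the vertex of $f|_{\Pi_P}$, which may be the zero form. We call $P$ a star point of $f$ if $P\in\Lambda_P$, or equivalently if $l_P$ divides $\partial_Pf$. In that case $H(P)$ maps $\Pi_P$ to $\CC l_P$.

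\begin{lemma} \label{lem pair}
Let $P$ and $Q$ be star points of $f$ with $\Pi_P\neq\Pi_Q$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\Lambda_P\subset\Pi_Q$, $\Lambda_Q\subset\Pi_P$ and $H(P)Q=0$.
\item[(ii)] $P\notin\Pi_Q$, $Q\notin\Pi_P$, and $\Lambda_P\cap\Pi_Q=\Lambda_Q\cap\Pi_P=\Lambda_P\cap\Lambda_Q$ is a hyperplane of both $\Lambda_P$ and $\Lambda_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $Q\in\Pi_P$. Then $f(Q+v)=f(Q)=0$ for all $v\in\Lambda_P$, so $\Lambda_P\subset\Pi_Q$. In particular $P\in\Pi_Q$, and by symmetry $\Lambda_Q\subset\Pi_P$. Write $\partial_Qf=l_Qk$. Then $H(P)Q=k(P)l_Q$. This is also a multiple of $l_P$, so it is zero.

Otherwise $Q\notin\Pi_P$ and $P\notin\Pi_Q$. Then $f|_{\Pi_P}$ is the pull-back of $f|_{\Pi_P\cap\Pi_Q}$ under the projection from $P$. So the vertex of $f|_{\Pi_P\cap\Pi_Q}$ is $\Lambda_P\cap\Pi_Q$, and by symmetry it is also $\Lambda_Q\cap\Pi_P$.
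\end{proof}

In case (ii) we say that the star spaces $\Lambda_P$ and $\Lambda_Q$ are \emph{linked}. This defines a graph on the set of star spaces, whose connected components we call \emph{blocks}. All members of a block have the same dimension.

\begin{lemma} \label{lem block}
Assume that $f$ is irreducible with zero vertex. Then a block of star spaces of dimension $\lambda\geq1$ has at most $\varepsilon(d,\lambda)$ members.
\end{lemma}

\begin{proof}
Let $\Lambda_1,\dots,\Lambda_k$ be the members, with hyperplanes $\Pi_i=\ker l_i$. Put $L_{ij}=\Lambda_i\cap\Lambda_j$ and $B=\bigcap_i\Lambda_i$. For $v\in B$, the form $\partial_vf$ of degree $d-1$ is divisible by $l_1\cdots l_k$, and $v\mapsto\partial_vf$ is injective. Therefore
\begin{equation} \label{eq B}
\rk B=0\ \text{ if }k\geq d,\qquad \rk B\leq1\ \text{ if }k=d-1.
\end{equation}
If $L_{ij}$ is the same for all linked pairs, then $\rk B\geq\lambda$. By (\ref{eq B}) we get $k\leq d-1$, and even $k\leq d-2$ if $\lambda\geq2$. This proves the lemma in that case.

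Otherwise, by connectedness, we may assume that $\Lambda_1$ is linked to $\Lambda_2$ and $\Lambda_3$ with $L_{12}\neq L_{13}$. We claim that any such triple satisfies $\Lambda_3\subset\Lambda_1+\Lambda_2$. First, $\Lambda_2$ and $\Lambda_3$ are linked, since $\Lambda_2\subset\Pi_3$ would give $L_{12}\subset\Lambda_1\cap\Pi_3=L_{13}$. Next, $L_{23}\neq L_{13}$, since equality would give $L_{13}\subset L_{12}$. Hence $\Lambda_3=L_{13}+L_{23}$, which proves the claim.

Put $M=\Lambda_1+\Lambda_2$, so that $\rk M=\lambda+2$. Since $M\not\subset\Pi_1$, we have $f|_M\neq0$. Any two members $\Lambda_i,\Lambda_j$ contained in $M$ are linked, because $\Lambda_j\subset\Pi_i$ would force $f$ to vanish on $\Lambda_i+\Lambda_j=M$. Fix a member $\Lambda_i\subset M$. Its intersections with the other members contained in $M$ are not all equal, since $L_{12}\neq L_{13}$. So if $\Lambda_r$ is linked to $\Lambda_i$, there is another member $\Lambda_j\subset M$ with $L_{ij}\neq L_{ir}$, and the claim gives $\Lambda_r\subset M$.

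Thus the whole block consists of hyperplanes of $M$ on which $f$ vanishes. It follows that $k\leq d$ and $\rk B\geq\lambda+2-k$. If $\lambda\geq d-1$, then (\ref{eq B}) excludes $k=d$ and $k=d-1$.
\end{proof}

Different star hyperplanes can have the same trace on a given one. To allow for this in the induction, we count sets of the following kind.

\begin{definition}
A finite set of star points of $f$ is \emph{separated} if $H(P)Q=0$ for any two distinct elements $P,Q$ with $\Pi_P=\Pi_Q$.
\end{definition}

Since $H(P)P\neq0$, the elements of a separated set with a given tangent hyperplane are linearly independent. So there are at most $\rk\Lambda$ of them in a star space $\Lambda$.

\begin{lemma} \label{lem descent}
Let $f$ be irreducible, let $\Lambda$ be a star space with hyperplane $\Pi$, and let $g$ be the form induced by $f$ on $\Pi/\Lambda$. Let $S$ be a separated set of star points whose star spaces lie outside the block of $\Lambda$. Then $g$ is nonzero with zero vertex, $S\subset\Pi$, and $S$ maps bijectively onto a separated set of star points of $g$.
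\end{lemma}

\begin{proof}
The statement about $g$ is clear. Let $Q\in S$. By Lemma \ref{lem pair}, $Q\in\Pi$, and $l_Q$ induces a nonzero linear form on $\Pi/\Lambda$. This form is $\nabla g(\bar Q)$ and it divides $\partial_{\bar Q}g$. So the image $\bar Q$ is a star point of $g$.

Let $Q\neq Q'$ be elements of $S$ whose images have the same tangent hyperplane. Then $Q'\in\Pi_Q$. Hence $H(Q)Q'=0$, by Lemma \ref{lem pair} if $\Pi_Q\neq\Pi_{Q'}$ and by hypothesis otherwise. Restricting to $\Pi$ gives $H_g(\bar Q)\bar Q'=0$, which also shows that the points $\bar Q$ and $\bar Q'$ are different.
\end{proof}

\begin{proposition} \label{prop separated}
Let $f$ be a form of degree $d\geq3$ in $n\geq1$ variables with zero vertex. A separated set $S$ of star points of $f$ has at most $d\binom n2$ elements. If equality holds and $n\geq3$, then $f$ is irreducible and all its star spaces are points.
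\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ there are no star points.

Assume that $n\geq2$ and that $f$ is reducible. For $P\in S$ we can write $f=f_1f_2$ with $\deg f_1<d$ and $f_2(P)\neq0$. If $f|_{\Pi_P}$ were nonzero, its multiplicity at $P$ would be less than $d$. So $l_P$ divides $f$. There are therefore at most $d$ star hyperplanes, and $|S|\leq d(n-1)\leq d\binom n2$. The last inequality is strict for $n\geq3$.

Assume that $f$ is irreducible. If all star spaces are points, apply Theorem \ref{thm main}(a). Otherwise let $\Lambda$ be a star space of dimension $\lambda\geq1$. By Lemma \ref{lem block}, its block accounts for at most $d(\lambda+1)$ elements of $S$. By Lemma \ref{lem descent} and induction, there are at most $d\binom{n-\lambda-2}{2}$ other elements. Hence
$$|S|<d\binom{\lambda+2}{2}+d\binom{n-\lambda-2}{2}\leq d\binom n2,$$
as required.
\end{proof}

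\begin{proof}[Proof of Theorem \ref{thm main}(b)]
Let $\Lambda\subset\Pi$ be a star space of dimension $\lambda$. Its block has at most $\varepsilon$ members. Choose one star point in each star space outside the block. These points form a separated set, and $\rk(\Pi/\Lambda)=N-1-\lambda$. By Lemma \ref{lem descent} and Proposition \ref{prop separated}, there are at most $d\binom{N-1-\lambda}{2}$ of them.
\end{proof}

\begin{remark}
By Lemma \ref{lem pair}(i), star points taken from different blocks are linearly independent and lie in a common hyperplane. So there are at most $N$ blocks. If $X$ is not a cone, it therefore has at most $dN$ star spaces of positive dimension.
\end{remark}

\section{Extremal case} \label{sec extremal}

\begin{proof}[Proof of Theorem \ref{thm main}(c)]
Let $N\geq3$ and $s(X)=d\binom{N+1}{2}$. Let $S$ consist of one star point from each star space, and use the notation of Section \ref{sec flat} for these points. At $P\in S$, the form $g$ in (\ref{eq normal}) depends only on $y=(x_1,\dots,x_{N-1})$, and we regard it as a form on $K_P$.

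For an effective $j$-cycle $Y$ on $X$, put $\mu(Y)=\sum_{P\in S}\mult_PY$. Theorem \ref{thm flat} says that
\begin{equation} \label{eq mu}
\mu(Y)\leq\binom{j+2}{2}\deg Y.
\end{equation}
By (\ref{eq product}), equality holds exactly when $\delta(Y\times U)=0$. By hypothesis this is so for $Y=X$.

\medskip\noindent\emph{Step 1. The image of $\mathcal Z$ under the second projection contains no hyperplane.}

Let $Z'$ be a component of $Z$, and let $R$ be minimal among the irreducible subvarieties with $Z'\subset R$ and $\delta(R)=0$. If $R\neq Z'$, some $\theta_w$ does not vanish on $R$, and Lemma \ref{lem delta}(ii) contradicts minimality. So $\delta(Z')=0$. By Lemma \ref{lem delta}(iii), every component of $Z$ contains some $z_P$ and projects to a point of $U$. A hyperplane meets $U$ in infinitely many points, so the assertion follows.

\medskip\noindent\emph{Step 2. For $P\in S$ and general $v\in K_P$, one has $H_g(y)v\neq0$ for all $y\neq0$. For general $U$, one has $Z=\{z_P\mid P\in S\}$.}

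Suppose that for general $v$ there is $y\neq0$ with $H_g(y)v=0$. Then $y$ is a singular point of the general polar $\partial_vg=0$. By Bertini's theorem it is a base point of the system of polars, so $\nabla g(y)=0$ and $g(y)=0$. The line $\langle P,y\rangle$ thus lies on $X$. For $x$ on this line and $w\in\langle P,v\rangle$, equation (\ref{eq normal}) gives $H(x)w=\partial_wh(x)\cdot\nabla x_N$. The form $\partial_wh$ has degree $a\geq1$, so it has a zero on the line. Hence the second projection of $\mathcal Z$ contains $\langle P,v\rangle$ for general $v\in K_P$, and so it contains $\Pi_P$. This contradicts Step 1.

Use the coordinates $y,\sigma,t$ of Lemma \ref{lem local}, giving weight $1$ to $y$ and weight $a$ to $\sigma$ and $t$. We have $x_N\in\mm^d$, and for $w\in K_P$ both $\rho$ and $H(x)(u_2,w)$ vanish at $z_P$. So, up to terms of weight greater than $a$,
\begin{equation} \label{eq initial}
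\theta_{u_2}=\sigma,\qquad\theta_P=\kappa t,\qquad\theta_w=H_g(y)(v_P,w)\quad(w\in K_P),
\end{equation}
with a constant $\kappa\neq0$. These initial forms have no common zero except the origin. Hence $z_P$ is isolated in $Z$, and the second assertion follows from the proof of Step 1. In particular $X$ is not a cone, since a vertex $w$ would give $\{w\}\times U\subset Z$.

\medskip\noindent\emph{Step 3. There is an irreducible $Y\subset X$ of dimension $N-2$ with $\mu(Y)=\binom N2\deg Y$.}

We first show that $\det H_g\neq0$, following \cite{GN}. Otherwise the partial derivatives of $g$ satisfy a polynomial relation $G(\nabla g)=0$, which we take of minimal degree. The vector field $\psi=(\nabla G)\circ\nabla g$ is nonzero and satisfies $H_g\psi=0$. So $\nabla g$, and with it $\psi$, is constant along the integral curves of $\psi$. This gives $\nabla g(v+\tau\psi(v))=\nabla g(v)$. The coefficient of $\tau^{d-2}$ yields $H_g(\psi(v))v=0$, contrary to Step 2.

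Modulo $x_N$, the form $H(x)$ vanishes on $\{E_0\}\times\Pi_P$ and restricts to $H_g$ on $K_P$, while $H(x)(E_0,E_N)$ is a unit at $P$. So the block of $H$ belonging to $E_0,E_N$ is invertible, and its Schur complement is congruent to $H_g$ modulo $x_N\in\mm^d$. Therefore $\det H$ has order exactly $(N-1)a$ in $\mathcal O_{X,P}$. Its divisor $D$ on $X$ has degree $(N+1)ad$, and
$$\mu(D)=(N-1)a\,d\binom{N+1}{2}=\binom N2\deg D.$$
By (\ref{eq mu}), any component $Y$ of $D$ has the required property.

\medskip
Fix such a $Y$, let $\widehat Y\subset V$ be its affine cone, and put $K=\bigcap_{P\in S\cap Y}K_P$. Let $\Sigma\subset V^*$ be the closure of $\{H(x)v\mid x\in\widehat Y,\ v\in U\}$. It is an irreducible cone.

\medskip\noindent\emph{Step 4. The cone $\Sigma$ is a hypersurface, and its equation is an irreducible form on $K^*=V^*/K^\perp$.}

We have $\dim(Y\times U)=N$ and $\delta(Y\times U)=0$. Suppose $\Sigma=V^*$. Then a general point $z\in Y\times U$ lies outside $Z$ and is isolated in its fibre under the rational map to $\PP(V^*)$ given by the $\theta_w$. For every irreducible $R\subset Y\times U$ of positive dimension through $z$, some $\theta_w$ then vanishes at $z$ but not on $R$. Applying Lemma \ref{lem delta}(ii) repeatedly gives $\delta(z)=0$, whereas $\delta(z)=1$. So the affine variety $\Sigma$ has dimension at most $N$.

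Let $P\in S\cap Y$, and let $C\subset K_P$ be the tangent cone of $Y$ at $P$ in the coordinates $y$. It is an affine cone of dimension $N-2$. Given $y_0\in C$, choose points $y_\nu$ of $Y$ near $P$ and numbers $\tau_\nu\to0$ with $y_\nu/\tau_\nu\to y_0$. Evaluate $\tau_\nu^{-a}H(x)v$ at $(y,\sigma,t)=(y_\nu,\tau_\nu^a\sigma_0,\tau_\nu^at_0)$, with $\sigma_0,t_0$ arbitrary, and pass to the limit. By (\ref{eq initial}), $\Sigma$ contains
$$\{\xi\in V^*\mid \xi|_{K_P}=H_g(y_0)v_P\text{ for some }y_0\in C\}.$$
The homogeneous map $y\mapsto H_g(y)v_P$ is finite by Step 2, so this set is closed of dimension $N$. Hence it equals $\Sigma$. Thus $\Sigma$ is a hypersurface, invariant under translation by each $K_P^\perp$ and hence by their sum $K^\perp$.

\medskip\noindent\emph{Step 5. For $w\in K$ and $0\leq k\leq d-1$, the form $\partial_w^kf$ vanishes on $Y$.}

This form has degree $d-k$, and $\partial_w^kf=x_N\partial_w^kh+\partial_w^kg\in\mm_P^{d-k}$ for every $P\in S\cap Y$. If it did not vanish on $Y$, then by (\ref{eq samuel}) its divisor $Y'$ on $Y$ would satisfy
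$$\mu(Y')\geq(d-k)\mu(Y)=\binom N2\deg Y'.$$
This contradicts (\ref{eq mu}) with $j=N-3$.

\medskip\noindent\emph{Step 6. There is $w\in K$ with $f(w)\neq0$.}

Suppose $f|_K=0$. By Step 5, $f$ vanishes on $\widehat Y+K$. Since $X$ is not a cone, this set is not dense in the affine cone over $X$. Hence $\widehat Y+K=\widehat Y$, and in particular $K\subset\widehat Y$. We will find nonzero vectors $w\in K$ and $v\in U$ with $H(w)v=0$. By Step 2, $w$ is then a point $P\in S\cap Y$, so that $P\in K\subset K_P$, which is absurd.

If $\rk K\leq2$, the irreducible form of Step 4 is linear, so it is a nonzero vector $w\in K$. Thus $\partial_w\partial_vf$ vanishes on $\widehat Y$ for all $v\in U$. For $x\in\widehat Y$, it follows that $\partial_vf(x+\tau w)$ is independent of $\tau$. The coefficient of $\tau^{d-2}$ gives $H(w)(v,x)=0$. So $H(w)$ maps $U$ to the space of linear forms vanishing on $Y$. This vector space has dimension at most $2$, while $\rk U=3$, so the required $v$ exists.

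If $\rk K\geq3$, let $x$ be a smooth point of $\widehat Y$. The tangent space $T$ to $\widehat Y$ at $x$ has codimension $2$ in $V$. It is also the tangent space at $x+\tau w$ for all $w\in K$, so $\nabla f(x+\tau w)\in T^\perp$. The coefficient of $\tau^{d-2}$ gives $H(w)x\in T^\perp$. The condition $H(w)x=0$ therefore amounts to two homogeneous equations of degree $a$ in $w\in K$, and it has a nonzero solution. Having such a solution is a closed condition on $x$, so it holds for every $x\in Y$. Take for $v$ a point of $Y\cap U$, which is nonempty since $\dim Y=N-2$.

\medskip\noindent\emph{Step 7. The hypersurface $X$ is the Fermat hypersurface.}

Choose new coordinates in which the vector $w$ of Step 6 is proportional to $E_0$ and
$$f=x_0^d+\sum_{k=0}^{d-2}x_0^kf_k(x_1,\dots,x_N).$$
By Step 5, $x_0$ and all $f_k$ vanish on $Y$. So $Y=\{x_0=p=0\}$ for an irreducible form $p(x_1,\dots,x_N)$ dividing every $f_k$. Write $f_0=pr$. For $P\in S\cap Y$ we have $l_P=\nabla f_0(P)\neq0$, so $r(P)\neq0$ and $\mult_PY=1$. Hence $|S\cap Y|=\binom N2\deg Y\geq3$, and we can choose $P\in S\cap Y$ with $l_P$ not proportional to $p$. The restriction of $pr$ to $\{x_0=l_P=0\}$ is then nonzero, and it has multiplicity $d$ at $P$. Since $r(P)\neq0$, we get $\deg p=d$. Therefore $f=x_0^d+f_0$, and the hyperplane $x_0=0$ contains exactly $d\binom N2$ points of $S$.

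Let $P=(1,u)$ be one of the other $dN$ points of $S$. Then $l_P$ is proportional to $x_0-\eta$, where $\eta$ is a linear form in $x_1,\dots,x_N$ with $\eta(u)=1$. It divides $\partial_Pf=dx_0^{d-1}+\partial_uf_0$, so $\partial_uf_0=-d\eta^{d-1}$. A line through $E_0$ contains at most $d$ points of $X$. So we find pairwise nonproportional vectors $u_1,\dots,u_N$ and linear forms $\eta_i$ with
$$\partial_{u_i}f_0=-d\eta_i^{d-1},\qquad\eta_i(u_i)=1.$$
The $\eta_i$ are pairwise nonproportional, because $X$ is not a cone. Equality of mixed derivatives gives $\eta_i(u_j)\eta_i^{d-2}=\eta_j(u_i)\eta_j^{d-2}$, so $\eta_i(u_j)=0$ for $i\neq j$. Thus the $u_i$ and the $\eta_i$ are dual bases, and $f=x_0^d-\eta_1^d-\dots-\eta_N^d$.
\end{proof}

Finally we consider equality in Theorem \ref{thm main}(b). Call a form $g$ of degree $d$ in $m\geq2$ variables \emph{extremal} if it is squarefree (for $m=2$), if it defines an irreducible curve with $3d$ total inflection points (for $m=3$), or if it is a Fermat form (for $m\geq4$).

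No nonzero quadratic form vanishes at all star points of an extremal form, and its star hyperplanes have no common point. This is clear for $m=2$, and it follows from Example \ref{ex fermat} for $m\geq4$. For $m=3$, both statements follow from B\'ezout's theorem: a conic meets the curve in at most $2d$ points, and if $v$ lay on all $3d$ tangents, then $\partial_vg$ would vanish on the curve to order at least $d-1$ at $3d$ points.

\begin{proposition}
In the situation of Theorem \ref{thm main}(b), assume that $m=N-1-\lambda\geq2$, and that $d\geq4$ or $\lambda=1$. Then equality holds if and only if, in suitable coordinates,
$$f=l_1\cdots l_\varepsilon\,q+g(y_1,\dots,y_m),$$
where $g$ is extremal, the linear forms $l_i$ and the form $q$ depend only on $x_0,\dots,x_{\lambda+1}$, and each $l_i$ is a simple factor of $l_1\cdots l_\varepsilon\,q$.
\end{proposition}

\begin{proof}
Such an equation gives equality, as in Example \ref{ex sum}. Conversely, assume equality, and let $\Lambda_1$ be a star space of dimension $\lambda$. By the proof of (b), its block has exactly $\varepsilon\geq2$ members $\Lambda_i\subset\Pi_i=\ker l_i$. Let $S$ consist of one star point from each of the $d\binom m2$ other star spaces. By Lemma \ref{lem descent}, Proposition \ref{prop separated} and Theorem \ref{thm main}(a) and (c), the form $g$ induced on $\Pi_1/\Lambda_1$ is extremal, and $S$ maps onto its set of star points.

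Put $M=\bigcap_{Q\in S}\Pi_Q$. It contains every $\Lambda_i$ by Lemma \ref{lem pair}. Since the star hyperplanes of $g$ have no common point, $M\cap\Pi_1=\Lambda_1$. Hence $\rk M=\lambda+2$, and $\Pi_i/\Lambda_i=V/M$ for all $i$. If $\Lambda_i$ and $\Lambda_j$ are linked, then $\Pi_i\cap\Pi_j$ maps onto $V/M$, so $f|_{\Pi_i}$ and $f|_{\Pi_j}$ induce the same form on $V/M$. Regarding $g$ as a form on $V$ with vertex $M$, we obtain
$$f=l_1\cdots l_\varepsilon\,q+g,$$
where $q$ is a constant or a quadratic form on $V$.

Let $M'$ be the span of $S$. The $l_i$ vanish on $M'$, and $M+M'=V$ because the star points of $g$ span $V/M$. For $Q\in S$, the form $l_Q$ divides $\partial_Qf$ and $\partial_Qg$, so it divides $\partial_Qq$. If $q$ is quadratic, this shows that $M$ and $M'$ are orthogonal for $q$, and that $q$ vanishes on $S$. In both cases $M\cap M'$ lies in the vertex of $f$, so $V=M\oplus M'$. In the quadratic case, $q|_{M'}$ vanishes at all star points of $g$ and is therefore zero. Coordinates $x$ on $M$ and $y$ on $M'$ now give the stated equation.
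\end{proof}

\begin{remark}
The proposition does not cover $\lambda=N-2$, for which we refer to \cite[Section 3]{CC2}, or cubics with $\lambda\geq2$. The bound of Theorem \ref{thm main}(b) is sharp in these cases too, but we do not give a normal form for the hypersurfaces attaining it.
\end{remark}

\end{document}
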